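# SHORT PROOFS OF THE GLASSERMAN–YU THRESHOLDS IN AMERICAN OPTION PRICING

Claude

*Autonomous unpublished manuscript*

Regression methods for American options estimate the coefficients of $K+1$ basis functions from $N$ simulated paths. Glasserman and Yu showed that, with polynomial bases, worst-case convergence requires $\log N$ to be of order $K$ for Brownian motion and of order $K^2$ for geometric Brownian motion. We give short, self-contained proofs of their theorems. In the Brownian case the relevant moment is the sum of the squared terms of a trinomial expansion, so the exact threshold follows from the Cauchy–Schwarz inequality with no asymptotic analysis. In the lognormal case a brief Fourier argument replaces the inversion of a Vandermonde matrix. It also closes the gap between their two constants.

*Key words and phrases.* Optimal stopping, quasi-regression, Hermite polynomials, Toeplitz forms.

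## 1. Introduction

The price of an American option is the value of an optimal stopping problem. The methods of Carrière [5], Longstaff and Schwartz [11] and Tsitsiklis and Van Roy [14] approximate it by backward induction, replacing each conditional expectation with a regression on simulated paths. For a fixed basis, convergence as the number of paths grows was proved in [6] and [14].

Glasserman and Yu [8] let the polynomial degree $K$ grow with the number of paths $N$. Their main theorem concerns one regression between dates $t_1<t_2$ of a Brownian motion. The worst-case mean square error passes from zero to infinity at
$$K=\frac{\log N}{2\log\bigl(2+\sqrt{t_2/t_1}\bigr)}.$$
For geometric Brownian motion they place the transition between $K^2=\log N/(5t_1+t_2)$ and $K^2=\log N/(3t_1+t_2)$. They also give a multiperiod error bound. Gerhold [7] extended their method to several Lévy processes. Polynomially many paths can suffice when the state space or the payoff is bounded; see Stentoft [13] and Bayer, Redmann and Schoenmakers [2].

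The proof of the main theorem in [8] expands squared Hermite polynomials to express a fourth moment as a binomial sum. It then locates the largest summand through an analysis of successive ratios and estimates that summand by Stirling's formula. We know of no other proof. The one given here needs none of these steps. The Gaussian moment generating function shows that the moment is the sum of the squares of the terms in the expansion of $(1+r+r)^K$, where $r=\sqrt{t_1/t_2}$. Up to the number of terms, a sum of squares of nonnegative numbers is the square of their sum, and this gives both halves of the theorem.

The other two theorems of [8] also have short proofs, which give slightly more. In the lognormal case the transition occurs exactly at $K^2=\log N/(4t_1+t_2)$, which to our knowledge is new. The multiperiod bound holds in a nonasymptotic form and under fewer hypotheses.

The formulation and the choice of a worst-case payoff come from [8], and the tools are classical. Lemma 1 is an instance of the Gaussian diagram formula; see Janson [10] and, for products of Hermite polynomials, Azor, Gillis and Victor [1]. Sums of squared trinomial coefficients are also familiar as moments of a three-step planar random walk [4]. Lemma 2 is the standard lower bound for a Toeplitz form [9], of the kind used for Gaussian interpolation matrices by Narcowich and Ward [12]. A related uniform eigenvalue bound for lognormal moment matrices is due to Berg, Chen and Ismail [3]. Lemma 3 combines the nonexpansiveness argument of [14] with a bias–variance decomposition, as in [2]. No result from these works is assumed in our proofs.

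Section 2 fixes notation. Section 3 treats a single period and Section 4 treats several. The remaining proofs are in Sections 5 and 6. The whole proof of the main theorem consists of identities (3) and (4), Section 3.1 and Section 5.1.

## 2. Problem formulation

### 2.1. The optimal stopping problem

Let $S$ be a Markov process with $S(0)$ fixed. Let $0=t_0<t_1<\dots<t_m$ be the exercise dates, and write $S_n=S(t_n)$. Exercise at $t_n$ pays $h_n(S_n)\ge0$. The continuation values are determined by $C_m^*=0$ and
$$C_n^*(x)=\mathsf E\bigl[\max\{h_{n+1},C^*_{n+1}\}(S_{n+1})\mid S_n=x\bigr].$$
We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the Frobenius norm of a matrix. For a function $f$, put $\|f\|_n^2=\mathsf E[f(S_n)^2]$.

### 2.2. Approximate dynamic programming

At date $t_n$ we have a vector of basis functions $\psi_n=(\psi_{n0},\dots,\psi_{nK})^\top$. Conditions are labeled as in [8].

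**(A0)** For each $n\geq1$, $\psi_{n0}\equiv1$ and the matrix $\Psi_n=\mathsf E[\psi_n(S_n)\psi_n(S_n)^\top]$ is finite and nonsingular.

For a function $V$ of the next state, set
$$(\Pi_nV)(x)=\psi_n(x)^\top\Psi_n^{-1}\mathsf E[V(S_{n+1})\psi_n(S_n)].$$
Then $(\Pi_nV)(S_n)$ is an orthogonal projection of $V(S_{n+1})$, so $\|\Pi_nV\|_n\le\|V\|_{n+1}$. The projected recursion is
$$C_m=0,\qquad V_{n+1}=\max\{h_{n+1},C_{n+1}\},\qquad C_n=\Pi_nV_{n+1}.\tag{1}$$
The algorithm of [8] starts from $\hat C_m=0$. For $n=m-1,\dots,1$, it draws $N$ fresh independent paths and sets $\hat V_{n+1}=\max\{h_{n+1},\hat C_{n+1}\}$ and
$$\hat C_n(x)=\frac1N\sum_{i=1}^N\hat V_{n+1}(S^{(i)}_{n+1})\,\psi_n(S_n^{(i)})^\top\Psi_n^{-1}\psi_n(x).\tag{2}$$
The matrix $\Psi_n$ in (2) is the exact one, so the method is quasi-regression.

## 3. Single-period problem

Fix $0<t_1<t_2$ and put $\Psi=\Psi_1$. Inside expectations we abbreviate $\psi_{nk}(S_n)$ to $\psi_{nk}$. The variable being regressed satisfies the following condition.

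**(A2)** $Y=\sum_{k=0}^Ka_k\psi_{2k}(S_2)$ for some real numbers $a_k$.

Its coefficient vector is $\beta=\Psi^{-1}\mathsf E[Y\psi_1]$. The estimator $\tilde\beta$ is the average of $N$ independent copies of $Y\Psi^{-1}\psi_1(S_1)$, and $\mathsf{MSE}(\tilde\beta)=\mathsf E|\tilde\beta-\beta|^2$. Since $\tilde\beta$ is unbiased,
$$\sup_{|\beta|=1}\mathsf{MSE}(\tilde\beta)=\frac{M_K-1}{N},\qquad\text{where}\quad M_K=\sup_{|\beta|=1}\mathsf E\bigl[Y^2|\Psi^{-1}\psi_1|^2\bigr].\tag{3}$$
The problem is therefore to estimate $M_K$.

Let $W$ be a standard Brownian motion and put $\mathcal E_t(u)=e^{uW(t)-u^2t/2}$. The formula $\mathsf Ee^Z=e^{\operatorname{Var}Z/2}$ for a centered normal variable $Z$ gives
$$\mathsf E\prod_i\mathcal E_{s_i}(u_i)=\exp\Bigl(\sum_{i<l}u_iu_l\min\{s_i,s_l\}\Bigr).\tag{4}$$
Both settings below rest on this identity.

### 3.1. Normal setting

Take $S=W$. Define the Hermite polynomials by $\sum_kHe_k(x)u^k/k!=e^{ux-u^2/2}$, and let
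$$\psi_{nk}(x)=He_k(x/\sqrt{t_n})/\sqrt{k!}.\tag{5}$$
Put $\rho=t_2/t_1$, $r=\rho^{-1/2}$ and $c_\rho=2\log(2+\sqrt\rho)$. The next result contains the main theorem (Theorem 1) of [8].

**Theorem 1.** *For the basis (5), under (A2) and for every $K\geq0$,*
$$(K+1)^{-2}e^{c_\rho K}\le M_K\le(K+1)^2e^{c_\rho K}.\tag{6}$$
*Hence, for any $\delta>0$,*
$$\lim_{N\to\infty}\sup_{|\beta|=1}\mathsf{MSE}(\tilde\beta)=\begin{cases}0,&\text{if }K\le(1-\delta)\log N/c_\rho,\\ \infty,&\text{if }K\ge(1+\delta)\log N/c_\rho.\end{cases}$$

For integers $p,q\ge0$, let
$$w_k(p,q)=\frac{k!}{p!\,q!\,(k-p-q)!}\,r^{p+q}\quad\text{if }p+q\le k,$$
and let $w_k(p,q)=0$ otherwise. These are the terms in the expansion of $(1+r+r)^k$, so their sum is $(1+2r)^k$. The proof uses one lemma, which is proved in Section 5.1.

**Lemma 1.** *For the basis (5) and $0<t_1\le t_2$,*
$$\mathsf E[\psi_{2j}\psi_{1k}]=r^k\mathbf 1\{j=k\},\qquad \mathsf E[\psi_{2j}^2\psi_{1k}^2]=\sum_{p,q}w_j(p,q)\,w_k(p,q).$$

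*Proof of Theorem 1.* The first identity, applied with equal dates, gives $\Psi=I$. Applied with $t_1<t_2$, it gives $\beta_k=r^ka_k$. Note also that $\rho^K(1+2r)^{2K}=e^{c_\rho K}$.

If $|\beta|=1$, the Cauchy–Schwarz inequality gives $Y^2\le\rho^K\sum_j\psi_{2j}^2$. The weights are nonnegative, so Lemma 1 gives
$$\mathsf E[\psi_{2j}^2\psi_{1k}^2]\le\Bigl(\sum w_j\Bigr)\Bigl(\sum w_k\Bigr)=(1+2r)^{j+k}.\tag{7}$$
Summing over $j,k\le K$ proves the upper bound in (6).

For the lower bound, take $Y=\rho^{K/2}\psi_{2K}(S_2)$, for which $|\beta|=1$. At most $(K+1)^2$ of the weights $w_K(p,q)$ are nonzero. By Cauchy–Schwarz again,
$$M_K\ge\rho^K\mathsf E[\psi_{2K}^2\psi_{1K}^2]=\rho^K\sum w_K^2\ge\frac{\rho^K\bigl(\sum w_K\bigr)^2}{(K+1)^2}=\frac{e^{c_\rho K}}{(K+1)^2}.$$

The limits now follow from (3). In the first case, $M_K/N\le(K+1)^2N^{-\delta}\to0$. In the second, $K\to\infty$ and $M_K/N\ge(K+1)^{-2}e^{\delta c_\rho K/(1+\delta)}\to\infty$. $\square$

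### 3.2. Lognormal setting

Now take $S(t)=e^{W(t)-t/2}$, and use the rescaled monomials
$$\psi_{nk}(S_n)=\mathcal E_{t_n}(k).\tag{8}$$
Put $\kappa(t)=\sqrt{2\pi/t}\;e^{-\pi^2/(2t)}$ and $\kappa=\kappa(t_1)$.

**Theorem 2.** *For the basis (8), under (A2) and for every $K\geq0$,*
$$\kappa\,e^{(4t_1+t_2)K^2-t_1K}\le M_K\le\kappa^{-2}(K+1)^2e^{(4t_1+t_2)K^2}.\tag{9}$$
*Hence, for any $\delta>0$,*
$$\lim_{N\to\infty}\sup_{|\beta|=1}\mathsf{MSE}(\tilde\beta)=\begin{cases}0,&\text{if }K^2\le(1-\delta)\log N/(4t_1+t_2),\\ \infty,&\text{if }K^2\ge(1+\delta)\log N/(4t_1+t_2).\end{cases}$$

Since $3t_1+t_2<4t_1+t_2<5t_1+t_2$, this implies both assertions of Theorem 2 in [8]. The two bounds in (9) come from the same inequality, which is proved in Section 5.2.

**Lemma 2.** *For $t>0$ and real $x_0,\dots,x_K$,*
$$\sum_{k,l}x_kx_le^{klt}\ge\kappa(t)\sum_ke^{k^2t}x_k^2.$$

*Proof of Theorem 2.* By (4), $\Psi_{kl}=\mathsf E[\psi_{1k}\psi_{2l}]=e^{klt_1}$, so $\beta=a$. Also by (4),
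$$\mathsf E[\psi_{2j}^2\psi_{1k}\psi_{1l}]=e^{j^2t_2+2j(k+l)t_1+klt_1}.\tag{10}$$

Let $D$ be the diagonal matrix with entries $e^{k^2t_1/2}\ge1$. If $\Psi x=v$, Lemma 2 gives
$$\kappa|Dx|^2\le x^\top v\le|Dx|\,|D^{-1}v|.$$
Thus $|\Psi^{-1}v|\le\kappa^{-1}|D^{-1}v|$ for every $v$. When $|\beta|=1$ we have $Y^2\le\sum_j\psi_{2j}^2$, and so
$$M_K\le\kappa^{-2}\sum_{j,k}e^{-k^2t_1}\mathsf E[\psi_{2j}^2\psi_{1k}^2]=\kappa^{-2}\sum_{j,k}e^{j^2t_2+4jkt_1}.$$
This proves the upper bound in (9).

For the lower bound, take $Y=\psi_{2K}(S_2)$ and let $x$ solve $\Psi x=(1,0,\dots,0)^\top$. Since $\Psi$ is symmetric, $x^\top\psi_1$ is a coordinate of $\Psi^{-1}\psi_1$. Use (10), apply Lemma 2 to the numbers $x_ke^{2Kkt_1}$, and keep only the term $k=K$. This gives
$$M_K\ge\mathsf E[\psi_{2K}^2(x^\top\psi_1)^2]\ge\kappa\,e^{(5t_1+t_2)K^2}x_K^2.$$
The equation for $x$ says that the polynomial $\sum_lx_lz^l$ equals $1$ at $z=1$ and vanishes at $e^{t_1},\dots,e^{Kt_1}$. Its leading coefficient therefore satisfies
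$$|x_K|=\prod_{k=1}^K(e^{kt_1}-1)^{-1}\ge e^{-K(K+1)t_1/2}.$$
This proves the lower bound. The limits follow from (3) and (9) as in Theorem 1. $\square$

## 4. Multiperiod problem

### 4.1. General bound

We return to recursions (1) and (2), for a general process and basis. Two of the conditions in [8] are needed.

**(B1)** $\mathsf E[\psi_{nk}^4]$ is finite and nondecreasing in $n$ and in $k$.

**(B3)** $\mathsf E[h_n^4(S_n)]\le(t_n/t_{n-1})^{2K}\mathsf E[\psi_{nK}^4]$ for $2\le n\le m$.

With both maxima taken over $1\le n\le m-1$, set
$$c=\max_n\frac{t_{n+1}}{t_n},\qquad B_K=\max_n\|\Psi_n^{-1}\|,$$
$$A_K=(K+1)\max\{c^K,B_K^2(K+1)\}\,\mathsf E[\psi_{mK}^4].$$

**Theorem 3.** *Under (A0), (B1) and (B3), for all $K,N\ge1$ and $1\le n\le m-1$,*
$$\mathsf E\|\hat C_n-C_n\|_n^2\le(2^{m-n}-1)\frac{B_KA_K^{m-n}}{N}.$$

Theorem 3 of [8] has the additional factor $(K+1)^2(\mathsf E[\psi_{mK}^2])^2(1+o(1))$ on the right. Its hypotheses imply $\mathsf E[\psi_{mK}^2]\ge1$, so it follows from the bound above. Its normalization $|\beta_{m-1}|=1$ of the last coefficient vector is not needed. The proof is in Section 6.

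### 4.2. Multiperiod examples

Assume (B3), and fix $m$, $n$ and $\delta>0$.

*Normal setting.* Here $B_K=\sqrt{K+1}$. Lemma 1 with $r=1$ gives $\mathsf E[\psi_{nk}^4]=\sum w_k^2\le9^k$. Each weight is nondecreasing in $k$, so (B1) holds. Thus $A_K\le(K+1)^3(9c)^K$, and the error tends to zero, uniformly over the payoffs, when
$$K\le\frac{(1-\delta)\log N}{(m-n)\log(9c)}.$$
This is the rate found in [8].

*Lognormal setting.* By (4), $\mathsf E[\psi_{nk}^4]=e^{6k^2t_n}$, so (B1) holds. By Lemma 2, every eigenvalue of $\Psi_n$ is at least $\kappa(t_n)$, so $B_K=O(\sqrt K)$. Hence $\log A_K=6t_mK^2+O(K)$, and the error tends to zero uniformly when
$$K^2\le\frac{(1-\delta)\log N}{6(m-n)t_m}.$$
The corresponding denominator in [8] is $(6(m-n)+2)t_m$.

## 5. Proofs for the single-period problem

### 5.1. Normal setting

*Proof of Lemma 1.* Put
$$G_n(u)=\mathcal E_{t_n}(u/\sqrt{t_n})=\sum_k\psi_{nk}(S_n)\frac{u^k}{\sqrt{k!}}.$$
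By (4), $\mathsf E[G_2(u)G_1(x)]=e^{rux}$ and
$$\mathsf E[G_2(u)G_2(v)G_1(x)G_1(y)]=e^{uv}\,e^{xy}\,e^{rux}\,e^{rvy}\,e^{ruy}\,e^{rvx}.\tag{11}$$
Normal variables have all exponential moments, so we may differentiate under the expectations and compare Taylor coefficients. The two-factor formula gives the first identity.

For the second, consider the coefficient of $u^jv^jx^ky^k$ in (11). On the left it is $\mathsf E[\psi_{2j}^2\psi_{1k}^2]/(j!\,k!)$. On the right, choose terms of orders $p,p',q,q'$ from the last four exponentials, in that order. Equal powers of $u$ and $v$ require $p+q=p'+q'$. Equal powers of $x$ and $y$ require $p+q'=p'+q$. Hence $p'=p$ and $q'=q$, and the first two exponentials must supply terms of orders $j-p-q$ and $k-p-q$. The coefficient is therefore
$$\sum_{p+q\le\min\{j,k\}}\frac{r^{2p+2q}}{p!^2\,q!^2\,(j-p-q)!\,(k-p-q)!}=\frac1{j!\,k!}\sum_{p,q}w_j(p,q)\,w_k(p,q).\qquad\square$$

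### 5.2. Lognormal setting

*Proof of Lemma 2.* Put $y_k=e^{k^2t/2}x_k$. On $[-\pi,\pi]$ the density of $W(t)$ is at least $\kappa(t)/(2\pi)$. Therefore
$$\begin{aligned}\sum_{k,l}x_kx_le^{klt}&=\sum_{k,l}y_ky_le^{-(k-l)^2t/2}=\mathsf E\Bigl|\sum_ky_ke^{ikW(t)}\Bigr|^2\\&\ge\frac{\kappa(t)}{2\pi}\int_{-\pi}^{\pi}\Bigl|\sum_ky_ke^{ik\theta}\Bigr|^2d\theta=\kappa(t)\sum_ky_k^2.\qquad\square\end{aligned}$$

## 6. Proofs for the multiperiod problem

Write $A=A_K$, $B=B_K$ and $\mu=\mathsf E[\psi_{mK}^4]$. Since $\psi_{n0}\equiv1$, condition (B1) gives $\mu\ge1$. For the same reason each $\Psi_n$ has a diagonal entry equal to $1$, and hence an eigenvalue at most $1$, so $B\ge1$. It follows that $A\ge(K+1)^2\ge4$. Define
$$\varepsilon_n=\mathsf E\|\hat C_n-C_n\|_n^2,\qquad\sigma_n=\mathsf E\|\hat C_n\|_n^2,\qquad\nu_n=\frac{A(B+\sigma_{n+1})}{N},$$
and note that $\varepsilon_m=\sigma_m=0$.

**Lemma 3.** *Under the hypotheses of Theorem 3, for $1\le n\le m-1$,*
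$$\varepsilon_n\le\varepsilon_{n+1}+\nu_n,\qquad\sigma_n\le\sigma_{n+1}+A/2+\nu_n.$$

*Proof.* Let $\Lambda_n=\psi_n^\top\Psi_n^{-1}\psi_n$, so that $\Lambda_n\le B|\psi_n|^2$. By Cauchy–Schwarz, every $g$ in the span of $\psi_n$ satisfies $g^2\le\|g\|_n^2\Lambda_n$ pointwise.

Given $\hat C_{n+1}$, the summands in (2) are independent and identically distributed functions of $x$. Each has mean $\Pi_n\hat V_{n+1}$ and squared norm $\hat V_{n+1}^2(S_{n+1}^{(i)})\Lambda_n(S_n^{(i)})$. Bounding their variance by their second moment, we get, for any fixed $f$,
$$\mathsf E\|\hat C_n-f\|_n^2\le\mathsf E\|\Pi_n\hat V_{n+1}-f\|_n^2+\frac1N\mathsf E[\hat V_{n+1}^2(S_{n+1})\Lambda_n(S_n)],\tag{12}$$
where $(S_n,S_{n+1})$ is independent of $\hat C_{n+1}$. Next,
$$\hat V_{n+1}^2\le h_{n+1}^2+\hat C_{n+1}^2\le h_{n+1}^2+B\|\hat C_{n+1}\|_{n+1}^2|\psi_{n+1}|^2,$$
where the last term is zero if $n=m-1$. By (B1), (B3) and Cauchy–Schwarz,
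$$\mathsf E[h_{n+1}^2(S_{n+1})\psi_{nk}^2]\le c^K\mu,\qquad\mathsf E[\psi_{n+1,j}^2\psi_{nk}^2]\le\mu.$$
The last term of (12) is therefore at most
$$\frac{B(K+1)c^K\mu+B^2(K+1)^2\mu\,\sigma_{n+1}}{N}\le\nu_n.$$

Take $f=C_n=\Pi_nV_{n+1}$ in (12). The first assertion follows because $\Pi_n$ is a contraction and $|\hat V_{n+1}-V_{n+1}|\le|\hat C_{n+1}-C_{n+1}|$. For the second, take $f=0$ and use
$$\|\Pi_n\hat V_{n+1}\|_n^2\le\|h_{n+1}\|_{n+1}^2+\|\hat C_{n+1}\|_{n+1}^2$$
together with $\|h_{n+1}\|_{n+1}^2\le c^K\mu\le A/2$. $\square$

*Proof of Theorem 3.* Since $B\ge1$, $N\ge1$ and $A\ge4$, Lemma 3 gives
$$B+\sigma_n\le(1+A/2+A)(B+\sigma_{n+1})\le2A(B+\sigma_{n+1}).$$
Thus $B+\sigma_{l+1}\le(2A)^{m-l-1}B$, and so $\nu_l\le2^{m-l-1}A^{m-l}B/N$. The first assertion of Lemma 3 now gives
$$\varepsilon_n\le\sum_{l=n}^{m-1}\nu_l\le(2^{m-n}-1)\frac{BA^{m-n}}{N}.\qquad\square$$

## 7. Concluding remarks

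The proof explains the constant $2+\sqrt\rho=\sqrt\rho\,(1+r+r)$. The four factors in (11) can be paired in three ways. One pairing stays within dates and has weight $1$, while the other two cross dates and have weight $r$. Collecting the terms of Lemma 1 with a given value of $p+q$ recovers formula (29) of [8]. The simplification comes from leaving them uncollected, so that the trinomial theorem applies. Inequality (7) can also be derived from Gaussian hypercontractivity (see [10]), but Lemma 1 supplies the matching lower bound as well.

The argument extends to a $d$-dimensional standard Brownian motion, with the basis of products of the functions (5) of total degree at most $K$. Moments factor over the coordinates, so (7) holds with $j$ and $k$ read as total degrees. The upper bound in (6) becomes $\binom{K+d}{d}^2e^{c_\rho K}$. The lower bound is unchanged, since $Y$ may depend on one coordinate only. The threshold $K=\log N/c_\rho$ is therefore the same in every fixed dimension.

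As in [8], these results concern mean square error with the exact matrices $\Psi_n$. They make no assertion about ordinary least squares, in which those matrices are estimated.
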